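# Absence of Strongly Pinned Two-Dimensional Bragg Glasses at Every Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elastic phase of a strongly pinned medium on the square lattice is proved to be unstable to dislocations at every temperature. The mean free energy of a dislocation pair of size $\ell$ is at most $-0.03\,Kb^2\ln\ell$ for large $\ell$, where $K$ is the stiffness and $b$ the Burgers charge. Up to the melting temperature of the pure system, optimal placement alone makes this free energy negative. The same bounds hold, with high probability, for arrays of widely separated dislocations. No renormalization group or random stress approximation is used.

---

Impurities destroy the translational order of an elastic medium below four dimensions [1]. They may nevertheless leave it free of unbound dislocations, in a phase known as the Bragg glass [2,3]. In two dimensions this phase is believed not to exist. The evidence comes from the Cardy–Ostlund renormalization group [2,4], from Monte Carlo simulations [5], and from exact ground states of finite samples [6,7]. In particular, Zeng, Leath and Fisher [6] found numerically that at $T=0$ the best placed pair in a sample of size $L$ gains an energy consistent with $\ln^{3/2}L$, against an elastic cost of order $\ln L$. Le Doussal and Giamarchi [8] extended the theory to positive temperatures.

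Entropy alone unbinds dislocations above $T_m=Kb^2/8\pi$, while the renormalization group is controlled only near $T_g=8T_m$. Below $T_m$, the theories of Refs. [6,8] replace the pinning by a Gaussian random stress, a step that Ref. [8] identifies as unproved. The step matters, because a random stress unbinds dislocations only above a threshold strength [9]. Strong random fields are known rigorously to destroy quasi-long-range order in spin models [10], but that result does not concern defects of arbitrarily large core energy. We know of no proof of the instability for $0<T<T_m$.

Here we give one for the charge density wave model of Ref. [6] at strong pinning. We show that the force on individual bonds already exceeds the threshold, and we construct a rule that places dislocations so as to exploit it. The gain we prove is of order $\ln L$, with an explicit coefficient that beats the elastic cost. We do not prove the predicted power $3/2$.

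***Model and results.*** We set $K=b=1$. Real heights $h_x$ live on $\Lambda=\{0,\dots,L\}^2$ with free boundaries, modulo a global integer shift. Bonds are oriented along the axes, and $(\cdot,\cdot)$ and $\|\cdot\|$ are the Euclidean product and norm of bond functions. Given integer charges $q$ on the plaquettes, choose an integer bond function $s$ with curl $q$, and let

$$
H=\tfrac12\|\nabla h+s\|^2+w\sum_x\big[1-\cos 2\pi(h_x-\gamma_x)\big]. \tag{1}
$$

The phases $\gamma_x$ are independent and uniform modulo 1. Their law is $\mathbb P$, an overbar denotes their average, and $\langle\cdot\rangle$ is the thermal average without dislocations. We allow $w=\infty$, meaning $h_x\in\gamma_x+\mathbb Z$, which is the surface on a disordered substrate [11].

The free energy $F_q(\gamma)$ does not depend on the choice of $s$. We write $F$ for its value at $q=0$ and put $\Delta_q=F_q-F$. At $T=0$ these are ground-state energies.

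Take any $n\ge1$ disjoint $\ell\times\ell$ cells in the central square of side $L/2$. In each cell mark two squares of side $\ell/4$, centered at the midpoints of its left and right halves. Let $\mathcal D$ consist of the configurations with one charge $+1$ in every left square and one charge $-1$ in every right square. All dislocations are then at least $\ell/4$ apart. The case $n=1$, $\ell\approx L/2$ is a single macroscopic pair. Define

$$
\Delta^{\min}=\min_{q\in\mathcal D}\Delta_q,\qquad \Delta=-T\ln\sum_{q\in\mathcal D}e^{-\Delta_q/T},
$$

with $\Delta=\Delta^{\min}$ at $T=0$, and

$$
g(T)=\frac{1-\pi T-\sqrt{\pi^2T^2+3/8}}{\sqrt{3\pi}} .
$$

**Theorem.** *Fix $0<a<1$ and $0<\epsilon\le10^{-4}$. There are finite $w_0(\epsilon)$ and $L_0(\epsilon,a)$ such that the following hold for $w_0\le w\le\infty$, $L\ge L_0$ and $L^a\le\ell\le L/2$.*

*(i) For $0\le T\le1/20$,*
$$\overline{\Delta^{\min}}\le-\Big[2g(T)-\frac1{2\pi}-\epsilon\Big]\,n\ln\ell .$$

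*(ii) For every $T\ge0$,*
$$\overline{\Delta}\le-0.03\,n\ln\ell .$$

*(iii) Each of $\Delta$ and $\Delta^{\min}$ exceeds its mean by $v>0$ with probability at most $\exp[-v^2/2(L+1)^2]$.*

The coefficient $2g-1/2\pi$ decreases from $0.093$ at $T=0$ to $1/(2\sqrt{3\pi})-1/(2\pi)>0$ at $T_m=1/8\pi$. Thus optimal placement suffices throughout $0\le T\le T_m$. A core energy $E_c$ adds only $2nE_c$, so no finite core energy restores stability.

If $\ell\le\sqrt L$ and the cells fill the central square, (ii) and (iii) give $\Delta\le-0.02\,n\ln\ell$ with probability at least $1-e^{-c\ln^2L}$, where $c=c(a)>0$. Almost all large samples therefore prefer an array of widely separated dislocations to the elastic state.

In the proofs $C$ denotes an absolute constant, and $C'$ may depend on auxiliary parameters that are fixed before $L\to\infty$. We take $T>0$ and $w\ge1$. All estimates are uniform as $T\to0$, so the case $T=0$ follows by taking this limit at fixed $L$.

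***Fixed dislocations.*** Decompose $s=A_q+\nabla\theta_q$ with $A_q$ orthogonal to all gradients. Shifting the heights by $\theta_q$ gives

$$
\Delta_q=\tfrac12\|A_q\|^2+F(\gamma+\theta_q)-F(\gamma). \tag{2}
$$

The last two terms have the same mean, which is the statistical tilt symmetry [12].

The field $A_q$ has the least norm among bond functions with curl $q$. We may therefore bound it by confining the field of each pair to its own cell, where the effective resistance between the two charges is $\pi^{-1}\ln\ell+O(1)$. This gives

$$
\overline{\Delta_q}=\tfrac12\|A_q\|^2\le n\Big[\frac{\ln\ell}{2\pi}+C\Big]. \tag{3}
$$

By Jensen's inequality, $\overline\Delta\le\max_q\overline{\Delta_q}-T\ln|\mathcal D|$. Since $|\mathcal D|\ge(\ell/5)^{4n}$, this proves (ii) for $T\ge1/20$.

We also need the shape of $A_q$. It is the rotated gradient of $Gq$, where $G$ is the Dirichlet Green function on the plaquettes. In the central square, $G(x,y)$ equals $-(2\pi)^{-1}\ln|x-y|+O(|x-y|^{-2})$ plus a harmonic correction, whose first and mixed second differences are $O(L^{-1})$ and $O(L^{-2})$ [13]. A pair at distance $d\ge\ell$ thus contributes $O(\ell/d^2)$. Summing over cells, on a bond $e$ within $\ell/8$ of a dislocation of sign $\pm$ at $x$,

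$$
A_{q,e}=\pm\alpha_e(e-x)+O\Big(\frac1{|e-x|^2}+\frac{\ln L}{\ell}\Big),\qquad \alpha(z)=\frac{(-z_2,z_1)}{2\pi|z|^2}. \tag{4}
$$

Here $\alpha_e$ is the component of $\alpha$ along $e$.

Next we bound the dependence on the phases. For a function $\phi$ on the sites, let $\partial_\phi$ be the derivative along $\gamma\to\gamma+t\phi$, and put $W_\phi=(\nabla h,\nabla\phi)$. Shifting the heights gives

$$
\partial_\phi F=\langle W_\phi\rangle,\qquad
T\ln\big\langle e^{-W_\phi/T}\big\rangle=\tfrac12\|\nabla\phi\|^2+F(\gamma)-F(\gamma+\phi). \tag{5}
$$

Take $\phi=1_S$, and let $|\partial S|$ count the bonds leaving $S$. On an orbit $\{h+N1_S:N\in\mathbb Z\}$ the pinning energy is constant, and $W_\phi/|\partial S|$ has centered Gaussian weights on a translate of $\mathbb Z$. The mean of such a variable is at most $1/2$ in absolute value. Indeed, the mean of a discrete Gaussian is monotone in its center and equals the center at half-integers. Writing a general $\phi$ as an integral over its level sets, we obtain

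$$
|\partial_\phi F|\le\tfrac12\sum_e|\nabla_e\phi|. \tag{6}
$$

Changing one phase therefore changes $F$ by at most 1, and changes $\Delta$ or $\Delta^{\min}$ by at most 2. McDiarmid's inequality [14] gives (iii). From now on $T\le1/20$.

***Biased disorder.*** Conditioning on a favorable position for a dislocation biases the phases, so our estimates must tolerate a bias. Call a law $\mathbb Q$ of the phases *tame* if, for every square $S$ of side $\rho$,

$$
\frac{d\mathbb Q}{d\mathbb P}\le e^{k_\rho}D_S,\qquad k_\rho=C'\,(1+\rho^2/\ell^2)\ln L,
$$

where $D_S$ is a probability density that does not depend on the phases in $S$. Write $\mathbb E$ for the average over $\mathbb Q$ and the thermal measure, and $\mathbb E_S$ for the uniform average over the phases in $S$. If $\Psi$ changes by at most $c$ when one phase in $S$ is changed, McDiarmid's inequality gives

$$
\mathbb Q\big(|\Psi-\mathbb E_S\Psi|>v\big)\le2\exp\Big(k_\rho-\frac{v^2}{Cc^2\rho^2}\Big). \tag{7}
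$$

A *block* $Q$ is a square of side $R=\lceil\ln^4L\rceil$ in the central region. Its interior sites form $Q^\circ$, and $E_Q$ is the set of $2R(R-1)$ bonds touching $Q^\circ$. Let $P_Q$ be the orthogonal projection onto gradients of functions supported in $Q^\circ$. Put

$$
y=\nabla\gamma,\qquad Y=\nabla h,\qquad \tilde Y=P_QY,\qquad \varrho_e=\|P_Q1_e\|^2 .
$$

The number $\varrho_e$ is the effective resistance across $e$ when the boundary of $Q$ is wired, so $1/4\le\varrho_e\le1/2$. The trace of $P_Q$ is $(R-1)^2$, so the mean of $\varrho_e$ over $E_Q$ is $1/2-1/(2R)$. Applying Eq. (6) with $\nabla\phi=\langle\tilde Y\rangle$ gives, for all phases,

$$
\sum_{e\in E_Q}\langle\tilde Y_e\rangle^2\le|E_Q|/4. \tag{8}
$$

The first lemma says that a tame bias cannot tilt a block.

**Lemma 1.** *For tame $\mathbb Q$, every bond of the central square satisfies $\mathbb EY_e^2\le C'\sqrt{\ln L}$. If $e\in E_Q$ is at distance at least $R^{3/4}$ from the boundary of $Q$, then $\mathbb E(Y_e-\tilde Y_e)^2=o(1)$.*

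*Proof.* Let $\phi$ be supported in a square $S$ of side $\rho$. Applying Eq. (5) to $\pm t\phi$ gives $\langle e^{t|W_\phi|/T}\rangle\le2e^{B/T}$, where

$$
B=\tfrac12t^2\|\nabla\phi\|^2+\sum_\pm|F(\gamma\pm t\phi)-F(\gamma)| .
$$

Hence $t^2\langle W_\phi^2\rangle\le C(B+T)^2$. The three free energies have the same $\mathbb E_S$ average, so by Eq. (7) their differences have mean square $O(\rho^2k_\rho)$. Choosing $t^2\|\nabla\phi\|^2=\rho\sqrt{k_\rho}$ yields

$$
(\mathbb EW_\phi^2)^{1/2}\le C\|\nabla\phi\|\,\rho^{1/2}k_\rho^{1/4}. \tag{9}
$$

Let $P_\rho$ project onto gradients of functions supported in the part of $\Lambda$ within distance $\rho$ of $e$, and let $P_\Lambda$ project onto all gradients. Cutting off the planar dipole potential shows that the wired resistance across $e$ in a square of radius $\rho$ is $1/2+O(\rho^{-2})$. By duality the same holds for the free resistance. Therefore $\|(P_\Lambda-P_\rho)1_e\|\le C/\rho$.

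Now $Y_e-(P_\rho Y)_e$ is the sum of $(Y,(P_{2\rho'}-P_{\rho'})1_e)$ over $\rho'=\rho,2\rho,\dots$ up to order $L$. By Eq. (9), its rms value is at most

$$
C\sum_{\rho'}\rho'^{-1/2}k_{\rho'}^{1/4}\le C'\rho^{-1/2}(\ln L)^{1/4}+o(1).
$$

Taking $\rho$ of order one, and bounding $(P_\rho Y)_e$ by Eq. (9), proves the first claim.

For the second claim take $\rho$ of order $R^{3/4}$. The remaining term $(Y,(P_Q-P_\rho)1_e)$ has rms value at most $C'R^{-3/4}R^{1/2}(\ln L)^{1/4}=o(1)$. ∎

***Force on a bond.*** The next lemma is the main estimate. A state of low free energy keeps $Y_e$ close to the representative of $y_e$ in $[-1/2,1/2]$, and this correlates the force on the bond with $y_e$. The argument uses only the free energy density, so it needs no uniqueness of the Gibbs state.

Let $u$ be the positive root of $3u^2=\frac1{32}+\pi Tu$, and put

$$
\mu=\tfrac16-u=\tfrac12\sqrt{\pi/3}\;g(T)>0 .
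$$

Let $\xi_0$ be the odd function of period 1 that interpolates linearly between $\xi_0(0)=0$, $\xi_0(\frac12-3u)=1$ and $\xi_0(\frac12)=0$. On $[-\frac12,\frac12]$ it satisfies

$$
|\xi_0(U)|\le\frac{1-2|U|}{6u},\qquad\int U\xi_0\,dU=\frac16-\frac u2,\qquad\int\xi_0^2\,dU=\frac13 . \tag{10}
$$

Fix a smooth, odd, periodic $\xi$ that is uniformly close to $\xi_0$ and has $\int\xi^2=1/3$. We write $[\,\cdot\,]$ for the mean over $e\in E_Q$ of an $\mathbb E$ average.

**Lemma 2.** *For tame $\mathbb Q$ and any block,*

$$
\big[\xi(y_e)\tilde Y_e/\varrho_e\big]\ge2\mu-C\big(\|\xi-\xi_0\|_\infty+w^{-1/2}\big)-o(1).
$$

*Proof.* *Ground-state energy.* Let $\mathcal E(\gamma)$ be the minimum of $\frac12\|\nabla h\|^2$ over heights with $h\in\gamma+\mathbb Z$ on $Q^\circ$ and $h=0$ on the boundary of $Q$. It is at most $|E_Q|/2$ and obeys the analogue of Eq. (6).

The gradients of integer functions on $Q^\circ$ form the cycle lattice of the dual graph, and $2\overline{\mathcal E}$ is the second moment of its Voronoi cell. De Jong and Shokrieh [15] computed this moment for any graph. For unit edge lengths their formula is

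$$
2\overline{\mathcal E}=\frac1{12}\sum_e\varrho_e^2+\frac14\sum_e\big(r_e-j_e^2-j_e'^2\big).
$$

Here $r_e=1-\varrho_e$ is the resistance across the dual edge. With a unit current between its endpoints, $j_e$ and $j_e'$ are the potential drops between those endpoints and a fixed root, so $j_e+j_e'=r_e$. Using $j_e^2+j_e'^2\ge r_e^2/2$, we get

$$
2\overline{\mathcal E}\le\sum_e\Big(\frac18-\frac{\varrho_e^2}{24}\Big)\le\Big(\frac{11}{96}+o(1)\Big)|E_Q|. \tag{11}
$$

*Boundary conditions.* Condition on the phases and on the heights outside $Q^\circ$. Let $\mathcal H$ be the harmonic extension of the boundary heights. Then $\tilde h=h-\mathcal H$ has gradient $\tilde Y$, and it follows the Gibbs law with zero boundary values and phases $\tilde\gamma=\gamma-\mathcal H$.

By Lemma 1, with probability $1-o(1)$ all the bonds along the boundary have $|Y_e|\le R$. Up to a common integer, such boundary values lie within $1/R$ of one of $e^{CR\ln R}$ fixed choices. By the maximum principle and Eq. (6), this rounding changes $\mathcal E(\tilde\gamma)$ by $O(R)$. For each fixed choice the shifted phases are uniform under $\mathbb P$. Equation (7) and a union bound therefore give

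$$
\mathbb E\,\mathcal E(\tilde\gamma)\le\overline{\mathcal E}+CR\sqrt{R\ln R+k_R}+o(R^2)=\overline{\mathcal E}+o(R^2). \tag{12}
$$

*Entropy.* On $Q^\circ$ write $\tilde h=\hat h+\delta$, with $\hat h\in\tilde\gamma+\mathbb Z$ and $|\delta|\le1/2$, and set $\hat h=0$ on the boundary. Write $\hat Y_e=\nabla_e\hat h=U_e+N_e$, with $N_e$ an integer and $|U_e|\le1/2$. The $U_e$ are fixed by the conditioning.

Let $\nu$ be the probability law on $[-\frac12,\frac12]$ with density proportional to $e^{(w/T)\cos2\pi\delta}$. Let $\mathcal R\ge0$ be the relative entropy of the law of $\delta$ with respect to the product of copies of $\nu$, and let $\mathcal S$ be the entropy of $\hat h$. For $w=\infty$ we have $\delta=0$ and $\mathcal R=0$.

In the Gibbs variational principle, take as trial state the ground state plus independent displacements with law $\nu$. This gives

$$
\tfrac12\langle\|\tilde Y\|^2\rangle+T\mathcal R-T\mathcal S\le\mathcal E(\tilde\gamma)+CR^2/w, \tag{13}
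$$

where the bracket is now the conditional thermal average.

The horizontal bonds determine $\hat h$, and so do the vertical ones. Thus $\mathcal S$ is at most half the sum of the entropies of the $N_e$. For any $\beta>0$ it follows that

$$
\mathcal S\le\frac12\sum_e\Big\{\beta\langle\hat Y_e^2-U_e^2\rangle+\psi(U_e)\Big\},\qquad\psi(U)=\ln\sum_{N\in\mathbb Z}e^{-\beta(N^2+2NU)} . \tag{14}
$$

The last sum is at most $\prod_{j\ge1}\prod_\pm(1+e^{-\beta(2j-1\pm2U)})$. Hence

$$
\int_{-1/2}^{1/2}\psi\,dU\le\int_0^\infty\ln(1+e^{-\beta z})\,dz=\frac{\pi^2}{12\beta}.
$$

We choose $\beta=\pi/6u$, for which $T\beta\le1/5$.

Equations (13) and (14) first give $\langle\|\tilde Y\|^2\rangle+T\mathcal R\le CR^2$. Since $1-\cos2\pi\delta\ge8\delta^2$, we have $\int e^{w\delta^2/T}d\nu\le C$. The entropy inequality then gives

$$
\sum_x\langle\delta_x^2\rangle\le(T/w)(\mathcal R+CR^2)\le CR^2/w .
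$$

We may therefore interchange $\tilde Y$ and $\hat Y$ in the averages below, at a cost $O(w^{-1/2})$.

*Alignment.* On interior bonds, $U_e=y_e-(Y_e-\tilde Y_e)$ modulo 1. By Lemma 1 and Eq. (7), every periodic Lipschitz function $f$ satisfies $[f(U_e)]=\int f+o(1)$. In particular $[U_e^2]=\frac1{12}+o(1)$.

Put $\eta=[\hat Y_e^2-U_e^2]$. Combining Eqs. (11)–(14) gives

$$
(1-T\beta)\,\eta\le\frac1{32}+\frac{T\pi^2}{12\beta}+O(w^{-1/2})+o(1).
$$

By the definitions of $u$ and $\beta$, this says $\eta\le3u^2$, up to errors of the same form.

Finally, $\hat Y_e^2-U_e^2\ge|N_e|(1-2|U_e|)$. Equation (10) then gives

$$
\hat Y_e\,\xi_0(U_e)\ge U_e\,\xi_0(U_e)-\frac{\hat Y_e^2-U_e^2}{6u}.
$$

Up to the errors above, the average of the right side is at least $\frac16-\frac u2-\frac u2=\mu$. Since $[\tilde Y_e^2]\le C$, the Cauchy–Schwarz inequality lets us replace $\xi_0(U_e)$ by $\xi(y_e)$ and $2$ by $1/\varrho_e$, with the stated errors. ∎

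***Optimized dislocations.*** We choose the position of each dislocation one scale at a time, as in the heuristic argument of Ref. [6]. Our choices will depend on explicit sums of the $\xi(y_e)$, and not on the unknown dislocation potential.

Lemma 2 controls only the average of the two bond directions. We therefore use a test field $\tau$ that weights them equally:

$$
\tau=\frac{2}{|\alpha|^2}\big(\alpha_1\alpha_2^2,\ \alpha_2\alpha_1^2\big),\qquad
\tau_1\alpha_1=\tau_2\alpha_2=\tfrac12|\tau|^2,\qquad|\tau|^2=\frac{\sin^22\vartheta}{4\pi^2|z|^2}, \tag{15}
$$

where $\vartheta$ is the polar angle of $z$.

Fix a large integer $M$, and let $B(z,r)$ be the square of side $2r$ centered at $z$. A *stage* with center $z$ and scale $r$ consists of the following steps.

1. Take $M^2$ candidate plaquettes $z_i$, $i\in\{1,\dots,M\}^2$, on a grid of spacing $r/M$ in $B(z,r/2)$, up to rounding. Put $r'=r/(M\ln M)$.
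2. Tile $B(z,r)\setminus\bigcup_iB(z_i,r')$ by blocks with disjoint sites, apart from boundary strips of width $O(R)$.
3. For $e\in E_Q$, put $t^i_e=\pm\tau_e(z_Q-z_i)$, where $z_Q$ is the center of $Q$ and $\pm$ is the sign of the dislocation. If $|z_Q-z_i|<r/M$, put $t^i_e=0$ instead.
4. Choose candidate $i$ with probability
$$
p_i=\frac{e^{\lambda X_i}}{\sum_je^{\lambda X_j}},\qquad X_i=\sum_et^i_e\,\xi(y_e),
$$
where $\lambda$ is fixed below. The next stage has center $z_i$ and scale $r'$.

For each dislocation, start at the center of its marked square with $r=\ell/\ln^2L$. Stop when $r<e^{\sqrt{\ln L}}$, and place the dislocation at the last center. The number of stages per dislocation is

$$
J=(1+o(1))\frac{\ln\ell}{\ln(M\ln M)} .
$$

This rule selects $q\in\mathcal D$ with a probability $\pi_q(\gamma)$, which is a product of factors $p_i$. For a given $q$, these factors depend on disjoint sets of phases.

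The variables $\xi(y_e)$ are centered and pairwise independent, and different blocks are independent. As $L\to\infty$, the vector $(X_i)$ therefore converges, uniformly over stages, to a Gaussian vector with covariance

$$
\lim\frac13\sum_et^i_et^j_e=\sigma^2\Gamma_{ij}+O(1),\qquad\sigma^2=\frac1{12\pi},\qquad\Gamma_{ij}=\ln\frac M{1+|i-j|}. \tag{16}
$$

To see this, note that at distances from $z_i$ beyond twice $|z_i-z_j|+r/M$, we may replace $z_j$ by $z_i$ at cost $O(1)$ and integrate Eq. (15). Shorter distances contribute $O(1)$. So do the omitted squares, which occupy a fraction $O(\ln^{-2}M)$ of each grid square. All these errors are bounded uniformly in $M$.

**Lemma 3.** *Fix $0<\zeta\le1$. For the Gaussian vectors in Eq. (16), one can choose $\lambda=\lambda(M)\to2\zeta/\sigma$ so that, as $M\to\infty$,*

$$
\Omega:=\overline{\sum_{i,j}p_ip_j\Gamma_{ij}}=o(\ln M),\qquad
-\overline{\sum_ip_i\ln p_i}\ge\big(2-2\zeta^2-o(1)\big)\ln M .
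$$

*Proof.* A centered Gaussian field on $\{1,\dots,M\}^2$ with covariance $\Gamma_{ij}+O(1)$ has expected maximum $2\ln M-\frac34\ln\ln M+O(1)$ [16]. Thus $\Phi(\lambda)=\overline{\ln\sum_ie^{\lambda X_i}}$ satisfies $\Phi(2/\sigma)\ge(4-o(1))\ln M$. Also $\Phi(0)=2\ln M$, and Gaussian integration by parts gives

$$
\Phi'(\lambda)=\lambda\sigma^2\big(\ln M-\Omega(\lambda)+O(1)\big).
$$

Since $\Omega\ge-1$, integration gives $\int_0^{2/\sigma}\lambda|\Omega|\,d\lambda=o(\ln M)$. Hence $\Omega=o(\ln M)$ for some $\lambda$ tending to $2\zeta/\sigma$. It also follows that $\Phi(\lambda)=(2+\lambda^2\sigma^2/2+o(1))\ln M$. The mean entropy is $\Phi-\lambda\Phi'$, which proves the second claim. ∎

For fixed $M$, these averages and the $\overline{p_i}$ are means of bounded continuous functions of $X$. Lemma 3 therefore applies to every stage once $L$ is large, and $\overline{p_i}\ge1/C'$.

We now compute the gain. Since $\nabla\theta_q=-A_q$ modulo 1, a change of variables gives

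$$
\overline{\pi_q(\gamma)\,\{F(\gamma+\theta_q)-F(\gamma)\}}=\overline{\{\pi_q(y+A_q)-\pi_q(y)\}\,F(\gamma)} . \tag{17}
$$

Fix $q$, write $A=A_q$, and telescope the difference of products on the right. Each term has the form

$$
\overline{D\,\{p_i(y+A)-p_i(y)\}\,F},
$$

where $D$ is the product of the other factors, some of them shifted.

Let $V$ be the set of sites in the blocks of the stage in question. Then $D$ does not depend on the phases in $V$, and the two versions of $p_i$ have the same average over those phases. We may thus replace $F$ by $\hat F=F-\mathbb E_VF$.

By McDiarmid's inequality, a centered function of the phases in $V$ that changes by $O(c)$ per phase has $L^2$ and $L^4$ norms $O(cr)$. In particular $\hat F$ has norm $O(r)$. The final position of the dislocation lies in $B(z_i,2r'/3)$, so Eq. (4) gives $|A_e|\le C'/r$ on the blocks. Also $|t_e^j|\le C'/r$. Therefore

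$$
X_j(y+A)-X_j(y)=Z_j+O_{L^4}(r^{-2}),\qquad Z_j=\sum_et^j_eA_e\,\xi'(y_e)=O_{L^4}(r^{-1}),
$$

where we used that both $Z_j$ and the remainder are centered. Taylor expansion of $p_i$ in $X$ now gives

$$
\mathbb E_V\big(\{p_i(y+A)-p_i(y)\}\hat F\big)=\sum_j\mathbb E_V\Big(\frac{\partial p_i}{\partial X_j}Z_j\hat F\Big)+O(1/r).
$$

For $e\in E_Q$, let $\phi_e$ be the function supported in $Q^\circ$ with $\nabla\phi_e=P_Q1_e/\varrho_e$. Then

$$
\xi'(y_e)=\partial_{\phi_e}\xi(y_e),\qquad\partial_{\phi_e}\hat F=\langle\tilde Y_e\rangle/\varrho_e .
$$

We integrate by parts in the phases. When the derivative falls on $\partial p_i/\partial X_j$, it produces $\hat F$ times a bounded factor times sums of the form

$$
\sum_et^j_eA_e\,\xi(y_e)\,\partial_{\phi_e}X_l .
$$

Such a sum is odd in $\gamma$, hence centered, and it changes by $O(R^4/r^3)$ per phase. These terms contribute $O(R^4/r)=o(1)$.

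For the remaining terms use $\partial p_i/\partial X_j=\lambda p_i(\delta_{ij}-p_j)$ and $\overline D\,\overline{p_i}=\overline{\pi_q}$. The telescoped term becomes

$$
-\lambda\,\overline{\pi_q}\,\bigg\{\mathbb E\sum_e\Big(t^i_e-\sum_jp_jt^j_e\Big)A_e\,\xi(y_e)\frac{\langle\tilde Y_e\rangle}{\varrho_e}+o(1)\bigg\}, \tag{18}
$$

where $\mathbb E$ refers to the law $\mathbb Q$ with density $Dp_i/\overline{\pi_q}$. This law is tame. Its normalized factors are bounded by $C'$ and depend on disjoint phases, and a square of side $\rho$ meets at most $C(1+\rho^2/\ell^2)\ln L$ of them.

Consider the part of Eq. (18) containing $t^i$. Wherever $t^i_e\neq0$, Eq. (4) gives

$$
A_e=\pm\alpha_e(z_Q-z_i)+O\Big(\frac{r'}{|z_Q-z_i|^2}+\frac{\ln L}\ell\Big).
$$

By Eq. (8), the error term contributes $O(1)$, uniformly in $M$. By Eq. (15), the leading term makes $t^i_eA_e$ equal to the same nonnegative number on all bonds of a block. These numbers sum to $(4\pi)^{-1}\ln M+O(1)$. Lemma 2 therefore bounds this part below by

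$$
\frac{2\mu-\epsilon_1}{4\pi}\ln M-C,
$$

where $\epsilon_1$ is as small as we wish if $\xi$ is close to $\xi_0$ and $w$ is large.

For the other part, Eq. (8) and the bound $|A_e|\le C/|z_Q-z_i|$ give, for all phases,

$$
\sum_e|t^j_eA_e\langle\tilde Y_e\rangle|\le C(\Gamma_{ij}+C).
$$

Now sum over $q$ with the weights $\overline{\pi_q}$. Given the earlier choices, the index $i$ has law $\overline{p_i}$. This part therefore contributes at most $C(\Omega+C)$, which is negligible compared with $\ln M$ by Lemma 3.

Since $(2/\sigma)\cdot2\mu/4\pi=g$, each of the $2nJ$ stages lowers the mean free energy by at least $(\zeta g-\epsilon_2)\ln M$. Here $\epsilon_2$ can be made arbitrarily small by choosing first $\xi$ and $w_0$, then $M$, and then $L_0$. Together with Eqs. (2) and (3), this gives

$$
\overline{\sum_q\pi_q\Delta_q}\le n\Big[\frac1{2\pi}-2\zeta g+\frac\epsilon2\Big]\ln\ell . \tag{19}
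$$

Taking $\zeta=1$ proves (i).

For (ii) use the variational bound $\Delta\le\sum_q\pi_q(\Delta_q+T\ln\pi_q)$. The mean entropies of the stages add, because the stages use disjoint phases. Lemma 3 and Eq. (19) give

$$
\overline\Delta\le n\Big[\frac1{2\pi}-2\zeta g-4T(1-\zeta^2)+\epsilon\Big]\ln\ell .
$$

Take $\zeta=3/4$. The function $\frac32g(T)+\frac74T$ is concave, and it exceeds $0.1893$ at both $T=0$ and $T=1/20$. Since $1/2\pi<0.1592$, this proves (ii) for $T\le1/20$ and completes the proof of the theorem. ∎

The Hamiltonian of Ref. [6] also contains a random force, which adds $-(f,\nabla h+s)$ to Eq. (1). Parts (i) and (ii) remain true for any mean-zero $f$ independent of the phases. Indeed, if $\nabla\varphi$ is the gradient part of $f$, completing the square turns $\Delta_q(\gamma)$ into $\Delta_q(\gamma-\varphi)-(f,A_q)$. The phases $\gamma-\varphi$ are uniform and independent of $f$. When our rule is applied to them, the last term averages to zero.

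The proof extracts the linear response of the free energy to local disorder, in the spirit of Aizenman and Wehr [17]. It establishes the instability without knowing the large-scale statistics of the dislocation potential, because nearest-neighbor pinning already supplies enough random stress. The predicted $\ln^{3/2}L$ gain would require a comparable contribution from every larger scale, which we have not controlled. Weak pinning, the fully packed loop model simulated in Ref. [6], and the vanishing of the stiffness in the equilibrated dislocation gas also lie outside the theorem.

---

[1] A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970).

[2] T. Giamarchi and P. Le Doussal, Phys. Rev. B **52**, 1242 (1995).

[3] D. S. Fisher, Phys. Rev. Lett. **78**, 1964 (1997).

[4] J. L. Cardy and S. Ostlund, Phys. Rev. B **25**, 6899 (1982).

[5] M. J. P. Gingras and D. A. Huse, Phys. Rev. B **53**, 15193 (1996).

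[6] C. Zeng, P. L. Leath, and D. S. Fisher, *Absence of two-dimensional Bragg glasses*, cond-mat/9807281.

[7] A. A. Middleton, cond-mat/9807374; C. Zeng and P. L. Leath, cond-mat/9810154.

[8] P. Le Doussal and T. Giamarchi, *Dislocations and Bragg glasses in two dimensions*, cond-mat/9810218.

[9] T. Nattermann, S. Scheidl, S. E. Korshunov, and M. S. Li, J. Phys. I (France) **5**, 565 (1995); M.-C. Cha and H. A. Fertig, Phys. Rev. Lett. **74**, 4867 (1995); D. Carpentier and P. Le Doussal, Phys. Rev. Lett. **81**, 2558 (1998).

[10] D. E. Feldman, cond-mat/0002109.

[11] J. Toner and D. P. DiVincenzo, Phys. Rev. B **41**, 632 (1990). For rigorous work on randomly shifted integer heights, see C. Garban and A. Sepúlveda, arXiv:2002.12284.

[12] U. Schulz, J. Villain, E. Brézin, and H. Orland, J. Stat. Phys. **51**, 1 (1988). The combination of this symmetry with concentration, as in Eq. (9), follows B. Dembin, D. Elboim, D. Hadas, and R. Peled, arXiv:2401.06768.

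[13] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Chaps. 4 and 6.

[14] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148. If a function of $N$ independent variables changes by at most $c$ in each, it exceeds its mean by $v$ with probability at most $e^{-2v^2/Nc^2}$.

[15] R. de Jong and F. Shokrieh, *Tropical moments of tropical Jacobians*, arXiv:1810.02639, Theorem A.

[16] J. Ding, R. Roy, and O. Zeitouni, *Convergence of the centered maximum of log-correlated Gaussian fields*, arXiv:1503.04588, Theorem 1.2.

[17] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
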